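\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}

\title{Irreducibility of convex valuations under lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Alesker's irreducibility theorem for continuous translation invariant valuations remains true when $GL(n,\R)$, $n\ge3$, is replaced by any lattice in $SL(n,\R)$. We also find all connected groups, and all lattices in semisimple groups, for which the theorem holds in a given degree.
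\end{abstract}

\section{Introduction}

In this paper we determine how much of the linear group is needed in Alesker's irreducibility theorem. In particular, the group $SL(n,\Z)$ turns out to be enough when $n\ge3$.

A complex valued function $\phi$ on the convex compact subsets of $\R^n$ is a valuation if
\[
\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\]
for all $K,L$ with convex union. The translation invariant valuations that are continuous in the Hausdorff metric form a Banach space $\Val(\R^n)$. The norm is the supremum over the convex subsets of the unit ball. By McMullen's decomposition theorem (see \cite{schneider-book}),
\[
\Val(\R^n)=\bigoplus_{k=0}^n\Val_k(\R^n),\qquad \Val_k(\R^n)=\Val_k^{\ev}(\R^n)\oplus\Val_k^{\odd}(\R^n),
\]
where $k$ is the degree of homogeneity and the parity refers to $K\mapsto-K$. Degrees $0$ and $n$ contain only the multiples of the Euler characteristic and of the volume.

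\medskip

Alesker \cite{alesker-irr} proved that $GL(n,\R)$ acts irreducibly on $\Val_k^{\ev}(\R^n)$ and on $\Val_k^{\odd}(\R^n)$, that is, these spaces have no non-trivial closed invariant subspaces. This confirmed McMullen's conjecture \cite{mcmullen} that mixed volumes span a dense subspace of $\Val(\R^n)$. It also underlies the product of valuations \cite{alesker-product} and Hermitian integral geometry \cite{bernig-fu}. More recently, Knoerr \cite{knoerr} showed that smooth valuations are finite combinations of mixed volumes, Hofst\"atter and Knoerr \cite{hk} gave a new proof of the irreducibility theorem, and Schuhmacher and Wannerer \cite{sw} studied its analogue for curvature measures. The irreducibility statements in these works concern the full linear group. Proper subgroups have been studied mainly through their invariant valuations: see \cite{alesker-2000} for compact groups, \cite{af} for the Lorentz group, and \cite{bf} for $O(p,q)$.

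For unitary representations, restriction to lattices is a classical subject. Cowling and Steger \cite{cs} showed that irreducible unitary principal series of a simple Lie group stay irreducible on every lattice, while discrete series do not. Bader and Muchnik \cite{bm} proved irreducibility of boundary representations by using mixing to produce operators of rank one. The representations on valuations are not unitary, and not even uniformly bounded, so these theorems do not apply to them. We know of no earlier treatment of the question for which subgroups Alesker's theorem holds.

\medskip

We now state the results. Throughout, $n\ge2$ and $1\le k\le n-1$. A lattice is a discrete subgroup of finite covolume. For even $n$, $Sp(n,\R)\subset SL(n,\R)$ is the group preserving the standard symplectic form $\omega$ on $\R^n$. The first theorem gives the irreducible cases.

\begin{thm}\label{thm:lattice}
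\begin{enumerate}
\item[(a)] Let $\Gamma$ be a lattice in $SL(n,\R)$, $n\ge3$. The only closed $\Gamma$-invariant subspaces of $\Val_k(\R^n)$ are $0$, $\Val_k^{\ev}(\R^n)$, $\Val_k^{\odd}(\R^n)$ and $\Val_k(\R^n)$.
\item[(b)] Let $\Gamma$ be a lattice in $Sp(n,\R)$, $n\ge4$, and let $k\in\{1,n-1\}$. Then $\Gamma$ acts irreducibly on $\Val_k^{\ev}(\R^n)$ and on $\Val_k^{\odd}(\R^n)$.
\item[(c)] Let $\Gamma$ be a lattice in $SL(2,\R)$. Then $\Val_1^{\ev}(\R^2)$ is irreducible, while $\Val_1^{\odd}(\R^2)$ contains a non-zero finite dimensional invariant subspace.
\end{enumerate}
\end{thm}

The second theorem excludes all other Zariski closures. It applies to arbitrary subgroups, and uses only the even valuations.

\begin{thm}\label{thm:converse}
Suppose that a subgroup $\Gamma\subset GL(n,\R)$ acts irreducibly on $\Val_k^{\ev}(\R^n)$, and let $\fh$ be the Lie algebra of its Zariski closure. Then either $[\fh,\fh]=\mathfrak{sl}(n,\R)$, or $k\in\{1,n-1\}$ and $[\fh,\fh]$ is conjugate to $\mathfrak{sp}(n,\R)$.
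\end{thm}

A linear Lie algebra has the same derived algebra as its algebraic hull, and irreducibility passes to larger groups. The two theorems therefore give the following classification.

\begin{cor}\label{cor:classification}
Let $n\ge3$, and let $G\subset GL(n,\R)$ be a connected Lie subgroup. Then $G$ acts irreducibly on both $\Val_k^{\ev}(\R^n)$ and $\Val_k^{\odd}(\R^n)$ if and only if $[G,G]=SL(n,\R)$, or $k\in\{1,n-1\}$ and $[G,G]$ is conjugate to $Sp(n,\R)$. If $G$ is semisimple, the same condition is necessary and sufficient for any lattice in $G$.
\end{cor}

For subgroups of infinite covolume, the Zariski closure alone does not decide irreducibility. We give a complete criterion for even valuations of degrees $1$ and $n-1$ (Proposition \ref{prop:thin}). The other cases remain open for such subgroups.

The proofs are arranged as follows. A valuation can be composed with any linear map, invertible or not. In Section \ref{sec:limits} we use mixing to show that rescaled elements of a lattice in $SL(n,\R)$ approximate every singular map. The theorems of Klain and Schneider say that singular maps detect valuations. In Section \ref{sec:irreducible} this reduces part (a) of Theorem \ref{thm:lattice} to Alesker's theorem. A symplectic lattice has fewer limits, and we need in addition that odd valuations of degrees $1$ and $n-1$ are controlled by isotropic planes. The exception in the plane comes from automorphic forms of weight $3$. In Section \ref{sec:converse} we prove Theorem \ref{thm:converse}. As in \cite{af}, we study a non-compact group by restricting Klain functions to its orbits in the Grassmannian; here a single closed orbit suffices.

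We end with two applications. The first is a form of McMullen's conjecture that uses only one convex body and its images under $SL(n,\Z)$. The second shows that Theorem \ref{thm:lattice}, unlike Alesker's theorem, fails for smooth valuations.

\section{Finding the singular limits of a lattice}\label{sec:limits}

We write $V=\R^n$ and $\Val_k=\Val_k(\R^n)$. The Euclidean product is $\langle\cdot,\cdot\rangle$, the transpose of $A$ is $A^T$, and $\sigma$ is the Lebesgue measure on the unit sphere. The support function, the area measures and the intrinsic volumes of $K$ are denoted $h_K$, $S_j(K,\cdot)$ and $V_j(K)$. Unless stated otherwise, a function on the unit sphere is identified with its positively $1$-homogeneous extension.

\subsection{Some facts on valuations}

For a linear map $A$ put $A^*\phi(K)=\phi(AK)$. This is a valuation of the same degree and parity as $\phi$. By the Blaschke selection theorem, $\phi$ is uniformly continuous on bounded families of convex sets. Hence $A\mapsto A^*\phi$ is norm continuous on the space of all linear maps.

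Besides Alesker's theorem, we use the following results.
\begin{enumerate}
\item[(F1)] The restriction of $\phi\in\Val_k$ to a $k$-dimensional subspace $E$ is a multiple $\Kl_\phi(E)\vol_k$ of the volume (Hadwiger, see \cite{schneider-book}). In particular it vanishes if $\phi$ is odd. If $\phi$ is even and $\Kl_\phi=0$, then $\phi=0$ (Klain \cite{klain}).
\item[(F2)] If $\phi\in\Val_k^{\odd}$ vanishes on all subspaces of dimension $k+1$, then $\phi=0$ (Schneider \cite{schneider-simple}, see also \cite{alesker-irr}).
\item[(F3)] The map $f\mapsto\phi_f$, $\phi_f(K)=\int f\,dS_{n-1}(K,\cdot)$, induces an isomorphism of Banach spaces from $C(S^{n-1})$ modulo linear functions onto $\Val_{n-1}$ (McMullen \cite{mcmullen}). It respects parity, and $g^*\phi_f=|\det g|\,\phi_{f\circ g^{-T}}$ for $g\in GL(V)$.
\item[(F4)] For $\phi\in\Val_1$ there is a unique distribution $u$ on $S^{n-1}$ with $\phi(K)=u(h_K)$ whenever $h_K$ is smooth. It annihilates the linear functions and determines $\phi$ (Goodey and Weil \cite{gw}).
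\end{enumerate}

For a subgroup $\Gamma\subset GL(V)$, let $\cL(\Gamma)$ be the closure of $\{c\gamma:c>0,\ \gamma\in\Gamma\}$ in $\operatorname{End}(V)$. Given a closed subspace $W\subset\Val_{n-1}$, put $\widetilde W=\{f:\phi_f\in W\}$. This is a closed subspace of $C(S^{n-1})$ containing the linear functions.

\begin{lem}\label{lem:closure}
Let $W\subset\Val_k$ be a closed $\Gamma$-invariant subspace, and let $A\in\cL(\Gamma)$. Then $A^*W\subset W$. If $k=n-1$, then also $f\circ A^T\in\widetilde W$ for all $f\in\widetilde W$.
\end{lem}

\begin{proof}
For $A=c\gamma$ the first claim follows from homogeneity, and the second from (F3) applied to $\gamma^{-1}$. Both $A^*\phi$ and $f\circ A^T$ depend continuously on $A$.
\end{proof}

\subsection{The limits of a lattice}

Let $G$ be $SL(n,\R)$ or $Sp(n,\R)$, and let $\Gamma\subset G$ be a lattice. By the theorem of Howe and Moore \cite{hm}, the action of $G$ on $G/\Gamma$ is mixing. Thus for non-empty open sets $O,O'\subset G/\Gamma$, one has $aO\cap O'\neq\emptyset$ for all $a$ outside a compact subset of $G$.

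\begin{lem}\label{lem:mixing}
Suppose that $a_j\in G$ and $c_j>0$ satisfy $c_j\to0$ and $c_ja_j\to A\ne0$. Then $gAh\in\cL(\Gamma)$ for all $g,h\in G$.
\end{lem}

\begin{proof}
The sequence $a_j$ leaves every compact set. Let $U$ be an open neighborhood of the identity in $G$. For large $j$, the sets $a_jUh\Gamma$ and $U^{-1}g^{-1}\Gamma$ meet. So there are $u_j,u_j'\in U$ with $\gamma_j=gu_j'a_ju_jh\in\Gamma$. Then
\[
c_j\gamma_j=g\,u_j'\,(c_ja_j)\,u_j\,h
\]
is as close to $gAh$ as we wish, provided $U$ is small and $j$ is large.
\end{proof}

For even $n\ge4$, let $\cI$ denote the set of injective linear maps $\iota:\R^2\to V$ whose image is isotropic for $\omega$.

\begin{prop}\label{prop:limits}
If $\Gamma$ is a lattice in $SL(n,\R)$, then $\cL(\Gamma)$ contains every map of rank less than $n$. If $\Gamma$ is a lattice in $Sp(n,\R)$, $n\ge4$, then $\cL(\Gamma)$ contains every map of rank one, and every map $\iota_1\iota_2^T$ with $\iota_1,\iota_2\in\cI$.
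\end{prop}

\begin{proof}
Let $P_r$ be the projection to the first $r$ coordinates. In $SL(n,\R)$, for $1\le r<n$, we take
\[
a_j=\operatorname{diag}(j^{n-r}I_r,\ j^{-r}I_{n-r}),\qquad c_j=j^{r-n},
\]
so that $c_ja_j\to P_r$. Every map of rank $r$ is $gP_rh$ with $g,h$ invertible. Rescaling the last column of $g$ and the last row of $h$, we may take $g,h\in SL(n,\R)$.

In $Sp(2m,\R)$, for $1\le r\le m$, we take
\[
a_j=\operatorname{diag}(jI_r,\ I_{m-r},\ j^{-1}I_r,\ I_{m-r}),\qquad c_j=j^{-1}.
\]
Then $c_ja_j\to P_r=\iota_0\iota_0^T$, where $\iota_0:\R^r\to V$ is the inclusion of the first $r$ coordinates. By Witt's theorem, every injective map $\R^r\to V$ with isotropic image is $g\iota_0$ for some symplectic $g$. The symplectic group is closed under transposition, so the claim follows by taking $r=1$ and $r=2$.
\end{proof}

\section{Finding the invariant subspaces of a lattice}\label{sec:irreducible}

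In this section we prove Theorem \ref{thm:lattice}.

\subsection{The special linear group}\label{sub:sl}

Let $\Gamma\subset SL(n,\R)$ be a lattice, and let $W\subset\Val_k$ be a closed invariant subspace.

1. Suppose that some $\phi\in W$ has non-zero even part $\phi^{\ev}$. By Lemma \ref{lem:closure} and Proposition \ref{prop:limits}, $W$ contains $A^*\phi$ for all $A$ of rank $k$. By (F1), $A^*\phi=A^*\phi^{\ev}$, and these valuations are not all zero. Their span is $GL(V)$-invariant, because $g^*A^*\phi=(Ag)^*\phi$. By Alesker's theorem, $W\supset\Val_k^{\ev}$.

Thus $W$ equals either $W\cap\Val_k^{\odd}$ or $\Val_k^{\ev}\oplus(W\cap\Val_k^{\odd})$. This step is valid for $n=2$ as well, and proves the first half of part (c). For part (a) it remains to treat a subspace $0\ne W\subset\Val_k^{\odd}$, with $n\ge3$.

2. Let $k\le n-2$ and $0\ne\phi\in W$. Maps $A$ of rank $k+1$ are singular, so $W$ contains all the valuations $A^*\phi$. Their span is $GL(V)$-invariant, and it is non-zero by (F2). Hence $W=\Val_k^{\odd}$.

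3. Let $k=n-1$, and choose a non-linear $f\in\widetilde W$. Its restriction to some $2$-dimensional subspace is non-linear. Since $n\ge3$, Lemma \ref{lem:closure} gives $f\circ A\in\widetilde W$ for all $A$ of rank $2$. The valuations $\phi_{f\circ A}$ span a non-zero $GL(V)$-invariant subspace. Again $W=\Val_{n-1}^{\odd}$, and part (a) is proved.

\subsection{The symplectic group}\label{sub:sp}

Let $n\ge4$ be even. We first prove two lemmas on isotropic planes. The first is a statement of Gleason type; compare Entov and Polterovich \cite{ep}.

\begin{lem}\label{lem:gleason}
Let $f:V\to\C$ be odd, and suppose that $f(x+y)=f(x)+f(y)$ whenever $\omega(x,y)=0$. Then $f$ is additive. In particular, an odd $1$-homogeneous function that is linear on all isotropic planes is linear.
\end{lem}

\begin{proof}
Let $\omega(x,y)\ne0$. Choose $x',y'$ in the symplectic complement of the span of $x,y$, with $\omega(x',y')=-\omega(x,y)$. Then $\omega(x+x',y+y')=0$, and
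\begin{align*}
f(x+y)+f(x'+y')&=f(x+y+x'+y')=f(x+x')+f(y+y')\\
&=f(x)+f(x')+f(y)+f(y').
\end{align*}
The same holds with $-x',-y'$ in place of $x',y'$. Adding the two identities gives $f(x+y)=f(x)+f(y)$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $\mu$ be an odd finite complex measure on $S^{n-1}$. Suppose that $\int\psi\circ\iota^T\,d\mu=0$ for all $\iota\in\cI$ and all odd continuous $1$-homogeneous functions $\psi$ on $\R^2$. Then $\mu=0$.
\end{lem}

\begin{proof}
Taking $\psi$ linear, we see that $\mu$ annihilates the linear functions. Put $\ell(t)=t\log|t|$, and
\[
F(v)=\int\ell(\langle\xi,v\rangle)\,d\mu(\xi).
\]
Since $\ell(\lambda t)=\lambda\ell(t)+\ell(\lambda)t$, we have $F(\lambda v)=\lambda F(v)$ for all real $\lambda$. By the same identity, the continuous function
\[
\psi(s,t)=\ell(s+t)-\ell(s)-\ell(t)
\]
is odd and $1$-homogeneous. Hence $F(v+w)=F(v)+F(w)$ whenever $\omega(v,w)=0$, and $F$ is linear by Lemma \ref{lem:gleason}.

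By the Funk--Hecke theorem, the transform $\mu\mapsto F|_{S^{n-1}}$ acts by a scalar on the spherical harmonics of each degree $d$. This scalar is non-zero for odd $d\ge3$, by Lemma \ref{lem:multiplier}. So all harmonic components of $\mu$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}(b)]
Let $W$ be a non-zero closed invariant subspace of one of the four spaces.

1. \emph{Even valuations.} All maps of rank one lie in $\cL(\Gamma)$. For $k=1$, step 1 of subsection \ref{sub:sl} applies without change. For $k=n-1$, take an even $f\in\widetilde W$ and a vector $v$ with $f(v)\ne0$. Then $\widetilde W$ contains
\[
f\circ(vw^T)=f(v)\,|\langle w,\cdot\rangle|
\]
for all $w\in V$. These functions span a non-zero $GL(V)$-invariant space, so $W=\Val_{n-1}^{\ev}$.

2. \emph{Odd valuations, $k=n-1$.} Take a non-linear $f\in\widetilde W$. By Lemma \ref{lem:gleason}, $f\circ\iota_1$ is non-linear for some $\iota_1\in\cI$. Consider the odd continuous $1$-homogeneous functions $\psi$ on $\R^2$ such that $\psi\circ\iota^T\in\widetilde W$ for all $\iota\in\cI$. They form a closed $GL(2,\R)$-invariant space containing the linear functions. It contains $f\circ\iota_1$, by Lemma \ref{lem:closure} and Proposition \ref{prop:limits}. By (F3) and Alesker's theorem in the plane, it contains every $\psi$. Now Lemma \ref{lem:dual} and the Hahn--Banach theorem show that $\widetilde W$ contains all odd continuous functions.

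3. \emph{Odd valuations, $k=1$: smoothing.} The group $U=Sp(n,\R)\cap O(n)$ is transitive on the sphere and preserves the family of isotropic planes. For $\rho\in C^\infty(U)$ put
\[
R_\rho\phi=\int_U\rho(\kappa)\,\kappa^*\phi\,d\kappa.
\]
Then $R_\rho\phi\to\phi$ as $\rho$ runs through an approximate identity. By transitivity, the distribution attached to $R_\rho\phi$ by (F4) is smooth. Hence the valuations
\[
\theta_u(K)=\int h_Ku\,d\sigma,
\]
with $u$ smooth, odd and orthogonal to the linear functions, are dense in $\Val_1^{\odd}$.

4. \emph{Isotropic planes detect valuations.} Let $0\ne\phi\in W$, and suppose that $\iota^*\phi=0$ for all $\iota\in\cI$. The same is then true for $R_\rho\phi=\theta_u$, which we may assume to be non-zero. So $\int(h_K\circ\iota^T)u\,d\sigma=0$ for all planar $K$ and all $\iota\in\cI$. Planar support functions span a dense subspace of $C(S^1)$. Lemma \ref{lem:dual} now gives $u=0$, a contradiction.

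Therefore $\iota_1^*\phi\ne0$ for some $\iota_1\in\cI$. As in step 2, Proposition \ref{prop:limits} and Alesker's theorem in the plane show that $W$ contains the closed span $M$ of the valuations
\[
K\mapsto\psi(\iota^TK),\qquad\psi\in\Val_1^{\odd}(\R^2),\quad\iota\in\cI.
\]

5. \emph{These valuations span.} Let $X$ be a continuous functional on $\Val_1^{\odd}$ that vanishes on $M$. Since $M$ is $U$-invariant, $X\circ R_\rho$ also vanishes on $M$. We have $\|\theta_u\|\le\|u\|_{L^1}$, so $X(\theta_u)=\int h_0u\,d\sigma$ for some bounded odd function $h_0$. It follows that
\[
X(R_\rho\theta_u)=\int hu\,d\sigma,
\]
where $h$ is a convolution of $h_0$ over $U$, and is smooth and odd. Write $h=\sum_jc_jh_{K_j}$ as a finite linear combination of support functions. By step 3,
\[
X(R_\rho\phi)=\sum_jc_j\phi(K_j)\qquad\text{for all }\phi\in\Val_1^{\odd}.
\]
We have $h_{\iota^TK}=h_K\circ\iota$. So vanishing on $M$ implies that $h\circ\iota$ is orthogonal to all odd harmonics of degree at least $3$ on the circle. Hence $h\circ\iota$ is linear for every $\iota\in\cI$. By Lemma \ref{lem:gleason}, $h$ is linear, and so $X\circ R_\rho=0$. As $\rho$ is arbitrary, $X=0$. Thus $W\supset M=\Val_1^{\odd}$.
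\end{proof}

\subsection{Odd valuations in the plane}

The next proposition completes part (c), since the $\Gamma$-orbit of the valuation it provides is finite. The construction is the classical Eichler integral \cite{eichler} of a Poincar\'e series.

\begin{prop}
Let $\Gamma\subset SL(2,\R)$ be a lattice. Some non-zero element of $\Val_1^{\odd}(\R^2)$ is fixed by a subgroup of finite index in $\Gamma$.
\end{prop}

\begin{proof}
Identify $\R^2$ with $\C$. An element $g\in SL(2,\R)$ has the form $z\mapsto az+b\bar z$, with $|a|^2-|b|^2=1$. For $w$ in the closed unit disc put
\[
j(g,w)=\bar bw+\bar a,\qquad g\cdot w=\frac{aw+b}{j(g,w)}.
\]
Let $\Phi$ be continuous on the closed disc and holomorphic inside. The function $f_\Phi(z)=\bar z\,\Phi(z/\bar z)$ is continuous, odd and $1$-homogeneous. It is real-linear exactly when $\Phi''=0$. A direct computation gives
\begin{equation}\label{eq:bol}
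f_\Phi\circ g=f_{\Phi|g},\qquad(\Phi|g)(w)=j(g,w)\Phi(g\cdot w),\qquad(\Phi|g)''(w)=j(g,w)^{-3}\Phi''(g\cdot w).
\end{equation}

Let $d$ be the hyperbolic distance of curvature $-1$ in the open disc. Then
\[
(1-|w|^2)^{3/2}|j(g,w)|^{-3}=(1-|g\cdot w|^2)^{3/2}\le8\exp\Big(-\tfrac32d(g^{-1}\cdot0,w)\Big).
\]
The lattice $\Gamma^T$ has finite stabilizer at $0$, and the orbit of $0$ is uniformly separated. By comparing areas, at most $Ce^R$ of its elements satisfy $d(g^{-1}\cdot0,w)\le R$, with $C$ independent of $w$ and $R$. Therefore
\begin{equation}\label{eq:growth}
\sum_{g\in\Gamma^T}|j(g,w)|^{-3}\le C'(1-|w|)^{-3/2}.
\end{equation}

Being finitely generated and linear, $\Gamma^T$ is residually finite. So it has a subgroup $\Lambda$ of finite index with $\sum_{g\in\Lambda\setminus\{1\}}|j(g,0)|^{-3}<1$. The holomorphic function
\[
\Theta(w)=\sum_{g\in\Lambda}j(g,w)^{-3}
\]
has $\Theta(0)\ne0$. It satisfies $j(g,w)^{-3}\Theta(g\cdot w)=\Theta(w)$ for $g\in\Lambda$, because $j$ is a cocycle.

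Choose a holomorphic $\Phi$ with $\Phi''=\Theta$. By (\ref{eq:growth}), $|\Phi'(w)|\le C''(1-|w|)^{-1/2}$, so $\Phi$ extends continuously to the closed disc. The function $f_\Phi$ is not linear. By (\ref{eq:bol}), $f_\Phi\circ g-f_\Phi$ is linear for all $g\in\Lambda$. By (F3), the valuation $\phi_{f_\Phi}$ is non-zero and is fixed by $\Lambda^T\subset\Gamma$.
\end{proof}

\section{The non-existence of other irreducible groups}\label{sec:converse}

We now prove Theorem \ref{thm:converse}. Adding the scalar matrices to $\Gamma$ does not change $[\fh,\fh]$. So let $H\subset GL(V)$ be a real algebraic group that contains the scalars and acts irreducibly on $\Val_k^{\ev}$, and let $\fh$ be its Lie algebra.

Write $H=H_r\ltimes H_u$, with $H_r$ reductive and $H_u$ unipotent. By Mostow's theorem \cite{mostow}, we may choose the Euclidean structure so that $H_r$ is closed under transposition. Put $H_c=H_r\cap O(n)$, and let $H_r=H_cAN$ be an Iwasawa decomposition. Then
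\[
H=H_cS,\qquad S=ANH_u,
\]
and $S$ preserves a complete flag of real subspaces of $V$.

\subsection{Restricting Klain functions to a closed orbit}

\begin{lem}\label{lem:eigen}
Let $X\ne0$ be a continuous functional on $\Val_k^{\ev}$. Suppose that $X(s^*\phi)=\chi(s)X(\phi)$ for all $s\in S$ and all $\phi$, where $\chi$ is a character of $S$. Then $X(\phi)\ne0$ for every non-zero $H_c$-invariant $\phi\in\Val_k^{\ev}$.
\end{lem}

\begin{proof}
For $\kappa\in H_c$ and $s\in S$ we have $(\kappa s)^*\phi=s^*\phi$. If $X(\phi)=0$, then $X$ vanishes on the $H$-orbit of $\phi$. The span of this orbit is dense, so $X=0$.
\end{proof}

\begin{prop}\label{prop:transitive}
Every $H_c$-invariant element of $\Val_k^{\ev}$ is a multiple of $V_k$. The group $H_c$ acts transitively on the projective space $\PP(V)$.
\end{prop}

\begin{proof}
Let $E$ be an $S$-invariant subspace of dimension $k$. Lemma \ref{lem:eigen} applies to $X(\phi)=\Kl_\phi(E)$, with $\chi(s)=|\det(s|_E)|$. Thus $X$ is injective on the $H_c$-invariant valuations, which proves the first claim.

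Let $f$ be an even continuous $H_c$-invariant function on the sphere. By the first claim, there is a constant $c$ with $\int(f-c)\,dS_k(K,\cdot)=0$ for all $K$. Replace $K$ by $B+tK$, where $B$ is the unit ball, and take the coefficient of $t$. We get
\[
\int(f-c)\,dS_1(K,\cdot)=0.
\]
For smooth $h_K$, the measure $S_1(K,\cdot)$ has density $h_K+\frac1{n-1}\Delta h_K$, where $\Delta$ is the spherical Laplacian. Hence $(\Delta+n-1)(f-c)=0$ in the sense of distributions. So $f-c$ is linear, and being even it is zero. Invariant continuous functions separate the orbits of a compact group, and therefore $H_c$ has a single orbit in $\PP(V)$.
\end{proof}

In particular $H$ acts irreducibly on $V$. The vectors fixed by $H_u$ form a non-zero invariant subspace, so $H_u$ is trivial. Thus $H$ is reductive, and
\[
\fh=\operatorname{Lie}(H_c)\oplus\R I\oplus\fp,
\]
where $\fp$ is the space of traceless symmetric matrices in $\fh$. We have $\fp\ne0$. Otherwise $H$ would consist of similarities, and $V_k$ would span an invariant line.

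\subsection{The case $2\le k\le n-2$}

We show that $\fp$ contains all traceless symmetric matrices. These generate $\mathfrak{sl}(n,\R)$, so this proves the theorem in the present case.

Fix $0\ne Y_0\in\fp$. Let $Y=\kappa^{-1}Y_0\kappa\in\fp$, and let $\EE$ denote the average over $\kappa\in H_c$. By Proposition \ref{prop:transitive}, there are constants $b,c>0$ such that
\begin{equation}\label{eq:moments}
\EE|Yv|^2=b|v|^2,\qquad\EE\langle Yv,v\rangle^2=c|v|^4\qquad\text{for all }v\in V.
\end{equation}

The valuation $K\mapsto\EE\,V_k(e^{tY}K)$ is even and $H_c$-invariant. So its Klain function is constant, for every $t$. Let $P$ be the orthogonal projection to a $k$-dimensional subspace $E$. The value of this Klain function at $E$ is $\EE\det(Pe^{2tY}|_E)^{1/2}$. Taking the coefficient of $t^2$, we find that
\begin{equation}\label{eq:second}
\EE\Big(\tr(PY^2)-\tr(PYPY)+\tfrac12(\tr PY)^2\Big)
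\end{equation}
does not depend on $E$.

By the first identity in (\ref{eq:moments}), $\EE\tr(PY^2)=kb$. Integrating the second identity against the standard Gaussian measure on $E$ gives
\[
\EE\big((\tr PY)^2+2\tr(PYPY)\big)=ck(k+2).
\]
Comparing with (\ref{eq:second}), we conclude that $\EE(\tr PY)^2$ does not depend on $E$.

Take any orthonormal basis $e_1,\dots,e_n$, and put $c_{ij}=\EE\,\langle Ye_i,e_i\rangle\langle Ye_j,e_j\rangle$. Then $c_{ii}=c$, and $\sum_{i,j\in I}c_{ij}$ is the same for all $k$-element sets $I$. Fix $i\ne j$, and compare the sets $J\cup\{i\}$ and $J\cup\{j\}$. We get
\[
\sum_{l\in J}(c_{il}-c_{jl})=0\qquad\text{for all }J\subset\{1,\dots,n\}\setminus\{i,j\}\text{ with }|J|=k-1.
\]
Since $1\le k-1\le n-3$, exchanging one element of $J$ shows that the terms $c_{il}-c_{jl}$, $l\ne i,j$, are all equal. Hence they vanish. So all off-diagonal entries $c_{ij}$ coincide, and as $\tr Y=0$, their value is $-c/(n-1)$.

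Now let $Z$ be traceless and symmetric. Computing in an orthonormal eigenbasis of $Z$, we obtain
\[
\EE(\tr ZY)^2=\frac{cn}{n-1}\tr Z^2.
\]
Therefore no non-zero such $Z$ is orthogonal to $\fp$, as required.

\subsection{The cases $k=1$ and $k=n-1$}

Let $k=1$, and let $V_0\subset V$ be the highest weight space of $A$. The group $S=AN$ acts on $V_0$ by a character. Suppose that $V_0$ contains two distinct lines $E,E'$. The functional
\[
X(\phi)=\Kl_\phi(E)-\Kl_\phi(E')
\]
is non-zero, as one sees by taking for $\phi$ the length of the projection to $E$. It satisfies the hypothesis of Lemma \ref{lem:eigen}, and it vanishes on the intrinsic volume $V_1$. This is a contradiction, so $V_0$ is a line.

This line is preserved by $N$ and by the centralizer of $A$, hence by a minimal parabolic subalgebra of $\fh$. Let $H_\C$ be the connected complex group with Lie algebra $\fh\otimes\C$. The stabilizer of $V_0\otimes\C$ in $H_\C$ is parabolic, so its orbit in $\PP(\C^n)$ is closed. The orbit is also open, since $\fh V_0=V$ by Proposition \ref{prop:transitive}. Thus $H_\C$ is transitive on $\PP(\C^n)$.

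By the classification of transitive actions on projective spaces (see \cite{onishchik}), a connected complex reductive subgroup of $GL(n,\C)$ that is transitive on $\PP(\C^n)$ has derived group $SL(n,\C)$ or a conjugate of $Sp(n,\C)$. In the first case $[\fh,\fh]=\mathfrak{sl}(n,\R)$. In the second case the invariant symplectic form is unique up to scale. It is therefore proportional to its complex conjugate, and may be taken real. Then $[\fh,\fh]$ is conjugate to $\mathfrak{sp}(n,\R)$.

For $k=n-1$ we apply the same argument to $V^*$. Here $E,E'$ are the kernels of two independent vectors in the highest weight space of $V^*$. The group $S$ acts by the same character on $V/E$ and on $V/E'$, and so also on the volumes of $E$ and $E'$. This completes the proof of Theorem \ref{thm:converse}.

\subsection{Arbitrary subgroups}

A matrix is called proximal if it has a single eigenvalue of largest modulus, and this eigenvalue is simple. An action is called minimal if all its orbits are dense.

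\begin{prop}\label{prop:thin}
Let $k\in\{1,n-1\}$. A subgroup $\Gamma\subset GL(V)$ acts irreducibly on $\Val_k^{\ev}$ if and only if it contains a proximal element and acts minimally on both $\PP(V)$ and $\PP(V^*)$.
\end{prop}

\begin{proof}
Assume the conditions. The rescaled even powers of a proximal element converge to a map of rank one. The set $\cL(\Gamma)$ is closed, and is stable under left and right multiplication by $\Gamma$. By minimality it contains every map of rank one, up to sign. Signs do not matter for even valuations, so step 1 in the proof of Theorem \ref{thm:lattice}(b) gives irreducibility.

Conversely, assume irreducibility. By Theorem \ref{thm:converse}, the Zariski closure of $\Gamma$ contains proximal elements and preserves no finite union of non-zero proper subspaces. By the theorem of Goldsheid and Margulis \cite{gm}, a group with such a Zariski closure contains a proximal element.

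Suppose that $\Lambda$ is a non-empty proper closed invariant subset of $\PP(V)$ or of $\PP(V^*)$. Choose a real smooth even function $f\ne0$ on the sphere that vanishes on $\Lambda$. The cosine transform is bijective on smooth even functions \cite{schneider-book}, so $f(v)=\int|\langle\xi,v\rangle|u(\xi)\,d\sigma(\xi)$ for some smooth even $u\ne0$. We exhibit a non-trivial closed invariant subspace in each case.

Let $\Lambda\subset\PP(V)$. For $k=1$, take the valuations whose Klain function vanishes on $\Lambda$. They include $K\mapsto\int h_Ku\,d\sigma$, but not $V_1$. For $k=n-1$, take the closed span of the functions $|\langle\cdot,v\rangle|$ with $[v]\in\Lambda$, and use (F3). This span is annihilated by $u\,d\sigma$.

Let $\Lambda\subset\PP(V^*)$. For $k=n-1$, take the even functions that vanish on $\Lambda$. For $k=1$, take the closed span of the widths in the directions of $\Lambda$. It is proper, since for small $\varepsilon>0$ it does not separate the symmetric bodies with support functions $1$ and $1+\varepsilon f$ on the sphere.
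\end{proof}

For example, a Zariski dense Schottky subgroup of $SL(n,\R)$ has a limit set different from $\PP(V)$. It therefore acts reducibly on $\Val_1^{\ev}$ and on $\Val_{n-1}^{\ev}$.

\section{Applications}

\subsection{One body and its integral images suffice in McMullen's conjecture}

\begin{cor}
Let $n\ge3$, and let $\Gamma$ be $SL(n,\Z)$ or any other lattice in $SL(n,\R)$. Let $L$ be a convex body with non-empty interior and with no center of symmetry. Then the valuations
\[
K\mapsto\vol(K+j\gamma L),\qquad\gamma\in\Gamma,\quad j=0,1,\dots,n,
\]
span a dense subspace of $\Val(\R^n)$.
\end{cor}

\begin{proof}
By polynomial interpolation in $j$, the span contains the mixed volumes $V(\cdot[k],\gamma L[n-k])$ for $0\le k\le n$. For $k=0$ and $k=n$, these give the Euler characteristic and the volume. For $1\le k\le n-1$, they form the $\Gamma$-orbit of $\phi=V(\cdot[k],L[n-k])$. By Theorem \ref{thm:lattice}(a), it suffices to check that $\phi$ is neither odd nor even.

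It is not odd, since it is positive on the ball. Suppose it is even. The positive numbers $m_i=V(-L[i],L[n-i])$ form a log-concave sequence by the Alexandrov--Fenchel inequality, and now $m_0=m_k=m_n=\vol(L)$. So the sequence is constant. Then equality holds in Minkowski's first inequality for $L$ and $-L$. This forces $-L$ to be a translate of $L$ \cite{schneider-book}, contrary to the assumption.
\end{proof}

The proof shows density in each degree separately. Taking $k=1$, we see that a convex body $K$ is determined up to translation by the numbers $V(K,\gamma L[n-1])$, $\gamma\in\Gamma$.

\subsection{Smooth valuations need not be irreducible under a lattice}

A valuation is smooth if $g\mapsto g^*\phi$ is a smooth map on $GL(V)$. Alesker's theorem is equivalent to its version for the Fr\'echet spaces of smooth valuations. For lattices the two versions differ.

The smooth elements of $\Val_1^{\ev}$ are the valuations $\theta_u(K)=\int h_Ku\,d\sigma$ with $u$ smooth and even, and their topology is the $C^\infty$ topology on $u$. Extend $u$ to $V\setminus\{0\}$ as a homogeneous function of degree $-n-1$. The integral over the sphere of a function of degree $-n$ is $SL(n,\R)$-invariant. Hence $g^*\theta_u=\theta_{u\circ g^{-T}}$ for $g\in SL(n,\R)$. The series
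\[
\theta_u\mapsto\sum_{v\in\Z^n\setminus\{0\}}u(v)
\]
converges absolutely, and defines a non-zero continuous $SL(n,\Z)$-invariant functional. Its kernel is a closed invariant hyperplane in the space of smooth even valuations of degree one. By Theorem \ref{thm:lattice}, this hyperplane is dense in the Banach space $\Val_1^{\ev}$.

\appendix

\section{A non-vanishing multiplier}

Let $n\ge3$, and let $P_d$ be the Legendre polynomial of degree $d$ in dimension $n$.

\begin{lem}\label{lem:multiplier}
For odd $d\ge3$,
\[
\int_{-1}^1t\log|t|\,P_d(t)(1-t^2)^{\frac{n-3}2}\,dt\ne0.
\]
\end{lem}

\begin{proof}
The integral equals $2J'(1)$, where
\[
J(\alpha)=\int_0^1t^\alpha P_d(t)(1-t^2)^{\frac{n-3}2}\,dt
\]
is holomorphic for $\operatorname{Re}\alpha>-1$. By Rodrigues' formula, $P_d(t)(1-t^2)^{\frac{n-3}2}$ is a non-zero multiple of the $d$-th derivative of $(1-t^2)^{d+\frac{n-3}2}$. For large $\alpha$ we integrate by parts $d$ times and evaluate the resulting beta integral. With $\Gamma$ now denoting the gamma function, this gives
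\[
J(\alpha)=C\,\alpha(\alpha-1)\cdots(\alpha-d+1)\,\frac{\Gamma\big(\frac{\alpha-d+1}2\big)}{\Gamma\big(\frac{\alpha+d+n}2\big)},
\]
where $C\ne0$ depends only on $n$ and $d$. By analytic continuation the formula holds near $\alpha=1$. There both gamma factors are finite and non-zero, because $d$ is odd. So $J$ has a simple zero at $\alpha=1$.
\end{proof}

\end{document}
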